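\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\CR}{\operatorname{cr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Chasing convex sets on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a complete Riemannian manifold of dimension $n$. A player
must visit a sequence of convex subsets of $M$, revealed one at a
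time, and his path is compared with the shortest path through the same
sets. It is proved that the ratio of the two lengths can be kept
bounded when $M$ is compact and when $M$ is a Hadamard manifold of
pinched negative curvature. In the second case, if the derivative of
the curvature is also bounded, the best ratio has order exactly $n$.
It is also shown that no finite ratio is possible on some complete
surface of bounded geometry. The results extend the solution of the
Friedman--Linial problem from normed spaces to manifolds of variable
curvature. The proofs compare the length of the path with the variation
of the mean width of nested convex sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n$,
with distance $d$. A \emph{segment} is a minimizing geodesic. We call a
nonempty closed set $K\subset M$ \emph{convex} if any two of its points
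are joined by at least one segment contained in $K$. In the problem of
\emph{chasing convex sets}, a player starts at $x_0\in M$ and obeys the
following rule:
\begin{itemize}
\item[] \emph{at each time $t=1,\dots,N$ he is shown a convex set
$K_t$, the request, and he moves to a point $x_t\in K_t$ which depends
only on $K_1,\dots,K_t$.}
\end{itemize}
His \emph{cost} is $\sum_t d(x_{t-1},x_t)$. It is compared with
\[
\opt(x_0;K_1,\dots,K_N)=\min\Big\{\sum_{t=1}^N d(y_{t-1},y_t)\ :\
y_0=x_0,\ y_t\in K_t\Big\}.
\]
A strategy is \emph{$A$-competitive} if its cost is at most
$A\cdot\opt$ for every finite sequence of requests. The
\emph{competitive ratio} $\CR(M)\in[1,\infty]$ is the infimum of the
numbers $A$ for which such a strategy exists from every starting point.
It does not change when the metric is multiplied by a constant.

The problem is due to Friedman and Linial \cite{FL}. They solved it in
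the Euclidean plane, conjectured that the ratio is finite in every
Euclidean space $E^n$, and suggested that it might be finite even in
all metric spaces. The Euclidean conjecture was proved by Bubeck, Lee,
Li and Sellke \cite{BLLS}. Building on the use of the Steiner point in
\cite{BKLLS}, Argue, Gupta, Guruganesh and Tang \cite{AGGT} obtained
$\CR(E^n)=O(n)$, and Sellke \cite{Se} obtained the bound $n$ in every
normed space. Christianson \cite{Ch} has recently shown that the order
$n$ is optimal in every norm. Since the ratio grows with $n$, the
suggestion about metric spaces can hold only in finite dimension, and
Riemannian manifolds are the natural place to test it. We know of no
published competitive bound on manifolds of variable curvature. Our
first result is the following.

\begin{theo}\label{compact}
If $M$ is a compact Riemannian manifold, then $\CR(M)<\infty$.
\end{theo}

Notice that this is not a formal consequence of the Euclidean theorem,
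even inside a small ball. A chart distorts lengths very little, but it
bends convex sets. The requests may be arbitrarily thin and arbitrarily
many, so that the error made at each step cannot simply be neglected.

Secondly, we consider Hadamard manifolds, i.e.\ complete simply
connected manifolds with sectional curvature $\sec\le0$. Here and
below, $\Rm$ is the curvature tensor, tensors are measured by their
operator norms, and $c_0,C$ are positive absolute constants. In
particular they do not depend on $n$.

\begin{theo}\label{negative}
Let $M$ be a Hadamard manifold with $-1\le\sec\le-a^2<0$. Then
$\CR(M)\le C\,n^{3/2}/a$. If moreover $|\nabla\Rm|\le1$, then
\[
c_0\,n\ \le\ \CR(M)\ \le\ C\,n/a .
\]
If we only assume $-1\le\sec\le0$, both upper bounds hold with $D$ in
place of $1/a$, provided that $x_0$ and the requests lie in a set of
diameter at most $D$, where $D\geq1$.
\end{theo}

In particular, the ratio of the real, complex and quaternionic
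hyperbolic spaces has the order of their dimension. The lower bound is
contained in our last result, which also shows that some global
hypothesis on $M$ is necessary.

\begin{theo}\label{lower}\hfill
\begin{itemize}
\item[i)] For every $M$ of dimension $n$ we have
$\CR(M)\ge\CR(E^n)$. Hence, by \cite{Ch}, $\CR(M)\ge c_0n$.
\item[ii)] There is a complete surface with $|\sec|\le1$,
$|\nabla\Rm|\le1$ and injectivity radius $\inj\ge1$ whose competitive
ratio is infinite.
\end{itemize}
\end{theo}

The method comes from the theory of steepest descent curves. Manselli
and Pucci \cite{MP} bounded the length of such a curve by showing that
the perimeter, or mean width, of a nested family of convex sets varies
at a rate which dominates the speed of the curve. Giannotti and Spiro
\cite{GS} carried this comparison to surfaces of constant curvature,
where central projection turns convex sets into Euclidean convex sets
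(see \cite{DDDR} for rectifiability on general manifolds). The
estimates of \cite{BKLLS,AGGT,Se} are comparisons of the same kind, and
we take from \cite{Se} the averaging of the Legendre transform of the
work function.

By Beltrami's theorem, projective charts exist only in constant
curvature. We do without them in two ways. In the first, the mean width
is computed in the tangent space at the position of the player, so that
the chart moves with him. In the second, the chart is fixed, and its
failure to preserve convexity is absorbed by a further functional which
is monotone under inclusion. In both cases the player stands at a
Riemannian center of mass of points of $K_t$, and therefore exactly
in $K_t$.

We do not know whether $\CR(M)$ is finite for every Hadamard manifold.
For the space of positive definite matrices, for instance, our bound
grows linearly with $D$. We also do not know whether the hypothesis on
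$\nabla\Rm$ is needed for the order $n$. For an analogous problem on
the extension of Lipschitz maps, see \cite{LPS}.

The paper is arranged as follows. In \S2 we recall some facts on small
balls, introduce the mean width functional and prove the monotonicity
lemma. In \S3 we solve the problem in small balls. In \S4 we deduce
Theorem \ref{compact} and the upper bounds of Theorem \ref{negative}.
Theorem \ref{lower} is proved in \S5.

\section{Preliminaries}

\subsection{Convex sets in small balls}\hfill\par
\smallskip
Throughout \S2 and \S3 we assume that
\begin{equation}\label{standing}
|\sec|\le1,\qquad \inj\ge1,
\end{equation}
and we denote by $B$ the closed ball with center $o$ and radius
$\rho\le\frac14$. We write $\log_c=\exp_c^{-1}$. For $c,x\in B$ put
$s=d(c,x)\le2\rho$. The gradient of $\frac12d(\cdot,x)^2$ at $c$ is
$-\log_cx$. By the Hessian and Rauch comparison theorems
(see \cite{CE,Ka}), its Hessian $H_x(c)$ has eigenvalues in
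$[s\cot s,\,s\coth s]$, and the differential of $\exp_c$ at $\log_cx$
has singular values in $[\frac{\sin s}{s},\frac{\sinh s}{s}]$. Any two
points of $B$ are joined by a unique segment, which lies in $B$.
Consequently $K\cap B$ is convex or empty whenever $K$ is convex, and
\begin{equation}\label{comparison}
|H_x(c)-I|\le 2\rho^2\le\tfrac18,\qquad
\log_c|_B\ \text{is $\tfrac32$-Lipschitz}.
\end{equation}

The next lemma collects classical properties of the center of mass
\cite{Ka}. We include the short proof.

\begin{lem}\label{center}
Let $\mu$ be a probability measure on a convex set $K\subset B$. There
is a unique $c\in B$ with $\int\log_cx\,d\mu(x)=0$, the \emph{center}
of $\mu$, and it belongs to $K$.
\end{lem}

\begin{proof}
The function $F=\frac12\int d(\cdot,x)^2d\mu(x)$ is strictly convex on
$B$, so it has at most one critical point. Let $c$ be its minimum point
on $B$ and $V=\int\log_cx\,d\mu=-\nabla F(c)$. Then
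$\ip{V}{\log_cy}\le0$ for all $y\in B$. Integration in $y$ against
$\mu$ gives $V=0$.

Suppose $c\notin K$. Let $p\in K$ be nearest to $c$ and let
$\gamma:[0,1]\to B$ be the segment from $p$ to $c$. For $x\in K$, the
function $f(s)=\frac12d(\gamma(s),x)^2$ is strictly convex. The segment
from $p$ to $x$ lies in $K$, so the first variation formula gives
$f'(0)=-\ip{\log_px}{\log_pc}\ge0$. Thus
$\ip{\log_cx}{\log_cp}=f'(1)>0$ for all $x\in K$, which contradicts
$V=0$.
\end{proof}

\subsection{The work function and its mean width}\label{work}
\hfill\par\smallskip
Let $K_0=\{o\}$, let $K_1,\dots,K_N\subset B$ be convex, and write
$\opt=\opt(o;K_1,\dots,K_N)$. The \emph{work functions} on $B$ are
\[
w_0(x)=d(o,x),\qquad
w_t(x)=\min_{y\in K_t}\big(w_{t-1}(y)+d(y,x)\big).
\]
They are $1$-Lipschitz and non-decreasing in $t$, and $\min w_N=\opt$.
We do not assume that they are convex. For $c\in B$ and
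$\theta\in T_cM$ we set
\[
u_t(c,\theta)=\max_{x\in B}\big(\ip{\theta}{\log_cx}-w_t(x)\big).
\]
This is a convex Lipschitz function of $\theta$, non-increasing in $t$.
At each point of differentiability the maximum is attained at a single
point $x_t(c,\theta)$, and $\nabla_\theta u_t=\log_cx_t(c,\theta)$.

Let $\Delta\subset T_cM$ be the ball $|\theta|\le\frac12$ and $\nu$ the
outer unit normal of $\partial\Delta$. We denote by $\av_\Delta$ and
$\av_{\partial\Delta}$ the mean values over these sets, and observe
that $|\partial\Delta|/|\Delta|=2n$. Let $\mu_t^c$ be the image of the
uniform probability on $\Delta$ under $\theta\mapsto x_t(c,\theta)$,
and define
\[
P_t(c)=-\av_{\partial\Delta}u_t(c,\cdot),\qquad
V_t(c)=\int\log_cx\ d\mu_t^c(x).
\]
By the divergence theorem,
\begin{equation}\label{steiner}
V_t(c)=\av_\Delta\nabla_\theta u_t
=2n\,\av_{\partial\Delta}\big(u_t(c,\cdot)\,\nu\big).
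\end{equation}

\begin{rem}
Fix $r\ge\max w_N$ and take in $T_cM$ the convex hull of the balls with
center $\log_cx$ and radius $2(r-w_t(x))$, $x\in B$. These convex sets
decrease with $t$, and their support function on $\partial\Delta$ is
$r+u_t$. Hence $4(r-P_t(c))$ is their mean width, a multiple of the
perimeter when $n=2$, and $V_t(c)$ is their Steiner point.
\end{rem}

\begin{lem}\label{basic}
For all $c\in B$ and $0\le t\le N$:
\begin{itemize}
\item[i)] $\mu_t^c$ is supported in $K_t$;
\item[ii)] $P_0(o)=0$, $V_0(o)=0$ and $P_N(c)\le\opt$;
\item[iii)] $d(o,x)\le3\opt$ for $\mu_N^o$-almost every $x$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For each $x\in B$ there is $y\in K_t$ with
$w_t(x)\ge w_t(y)+d(x,y)$. For $\theta\in\Delta$, the function
$\ip{\theta}{\log_c\cdot}$ is $\frac34$-Lipschitz by
\eqref{comparison}. So $x$ can be a maximum point only if $x=y$.

(ii) The first two equalities hold because $u_0(o,\cdot)=0$ on
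$\Delta$. Let $y$ be a minimum point of $w_N$. Then
$u_N(c,\theta)\ge\ip{\theta}{\log_cy}-\opt$, and the linear term has
mean zero on $\partial\Delta$.

(iii) Since $w_N\ge d(o,\cdot)$, we have $d(o,y)\le\opt$. For
$x=x_N(o,\theta)$ with $\theta\in\Delta$, it follows that
\[
-\tfrac12d(o,x)\ \ge\ u_N(o,\theta)\ \ge\
\ip{\theta}{\log_oy}-\opt\ \ge\ -\tfrac32\opt . \qedhere
\]
\end{proof}

\subsection{An auxiliary lemma}\hfill\par\smallskip
The perimeter of a convex set is monotone under inclusion. The
following lemma gives a functional with this property for every convex
function $G$. Its proof is the integration by parts familiar from the
theory of Hessian integrals.

\begin{lem}\label{monotone}
Let $Z\subset\bR^n$ be a closed ball and $G$ a smooth convex function
on $Z$ with $|\nabla G|\le L$. Let $u\ge\tilde u$ be convex functions
on $\bR^n$ whose gradients lie almost everywhere in $Z$. Then
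\[
\av_\Delta G(\nabla u)-\av_\Delta G(\nabla\tilde u)\ \le\
2nL\,\av_{\partial\Delta}(u-\tilde u).
\]
\end{lem}

\begin{proof}
Mollification preserves the hypotheses. The mollified functions
converge locally uniformly, and their gradients converge boundedly
almost everywhere. So we may assume that $u$ and $\tilde u$ are smooth.
Put $\varphi=u-\tilde u\ge0$ and $u^s=\tilde u+s\varphi$ for
$0\le s\le1$. Then $u^s$ is convex, $\nabla u^s\in Z$, and
\begin{align*}
\frac{d}{ds}\av_\Delta G(\nabla u^s)
&=\av_\Delta\ip{\nabla G(\nabla u^s)}{\nabla\varphi}\\
&=2n\av_{\partial\Delta}\big(\varphi\,\ip{\nabla G(\nabla u^s)}{\nu}\big)
-\av_\Delta\big(\varphi\,\tr(D^2G(\nabla u^s)\,D^2u^s)\big).
\end{align*}
The trace of a product of two positive semidefinite matrices is
nonnegative. Hence the derivative is at most
$2nL\av_{\partial\Delta}\varphi$, and we integrate in $s$.
\end{proof}

\section{Chasing in small balls}

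\begin{definition}
We say that $M$ is \emph{$(\rho,A)$-chaseable} if from every point $o$
there is a strategy whose cost is at most $A\cdot\opt(o;K_1,\dots,K_N)$
for all sequences of convex requests with
$\opt(o;K_1,\dots,K_N)\le\rho$.
\end{definition}

\begin{theo}\label{local}
Let $M$ satisfy \eqref{standing}.
\begin{itemize}
\item[i)] $M$ is $\big(\frac1{4\sqrt n},\,3n\big)$-chaseable.
\item[ii)] If moreover $|\nabla\Rm|\le1$, then $M$ is
$\big(\frac14,\,Cn\big)$-chaseable.
\end{itemize}
\end{theo}

When $\opt\le\rho$, an optimal path stays in $B$. We may therefore
replace each $K_t$ by $K_t\cap B$ without changing $\opt$, and use the
notation of \S\ref{work}. Each part of the theorem then rests on one
lemma. The first describes what happens when the chart is moved.

\begin{lem}\label{moving}
Let $c,c'\in B$, $\delta=d(c,c')$ and $\varepsilon=2\rho^2$. Let $\tau$
be the parallel transport from $c$ to $c'$ along the segment. Then
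\[
|P_t(c')-P_t(c)|\le\tfrac12\varepsilon\delta,\qquad
|\tau^{-1}V_t(c')-V_t(c)+\log_cc'|\le n\varepsilon\delta .
\]
Moreover, $V_t$ has a zero in $B$, and every such zero lies in $K_t$.
\end{lem}

\begin{proof}
Put $v=\log_cc'$. The covariant derivative of the vector field
$c\mapsto\log_cx$ is $-H_x$. Integrating along the segment and using
\eqref{comparison}, we get
\[
|\tau^{-1}\log_{c'}x-\log_cx+v|\le\varepsilon\delta
\qquad\text{for all }x\in B.
\]
Hence
\[
|u_t(c',\tau\theta)-u_t(c,\theta)+\ip{\theta}{v}|\le
\tfrac12\varepsilon\delta\qquad\text{for all }\theta\in\Delta .
\]
The two estimates follow from this and \eqref{steiner}, because
$\av_{\partial\Delta}\ip{\theta}{v}=0$ and
$2n\av_{\partial\Delta}(\ip{\theta}{v}\nu)=v$.

In particular $V_t$ is continuous. If $c\in\partial B$ and $x\in B$,
the segment from $c$ to $x$ stays in $B$, so that
$\ip{\log_cx}{\log_co}\ge0$. Thus $V_t$ never points strictly outwards
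along $\partial B$, and it has a zero $c\in B$ by Brouwer's theorem.
Any zero $c$ is the center of $\mu^c_t$. It lies in $K_t$ by Lemmas
\ref{center} and \ref{basic}\,(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}\,(i)]
Take $\rho=\frac1{4\sqrt n}$, so that $n\varepsilon=\frac18$. For
$t\geq 1$ the player moves to a zero $x_t$ of $V_t$. Recall that
$x_0=o$ is a zero of $V_0$. Put $c=x_{t-1}$, $c'=x_t$ and
$\delta=d(c,c')$. By Lemma \ref{moving}, by \eqref{steiner} and by the
inequality $u_{t-1}\ge u_t$,
\begin{align*}
\tfrac78\delta\ \le\ |V_t(c)|=|V_t(c)-V_{t-1}(c)|
&\le2n\big(P_t(c)-P_{t-1}(c)\big)\\
&\le2n\big(P_t(c')-P_{t-1}(c)\big)+\tfrac18\delta .
\end{align*}
So each step is dominated by the loss of mean width:
\[
d(x_{t-1},x_t)\le\tfrac83\,n\,\big(P_t(x_t)-P_{t-1}(x_{t-1})\big).
\]
We sum over $t$ and apply Lemma \ref{basic}\,(ii).
\end{proof}

In this argument the error due to the motion of the chart is multiplied
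by $n$, which is why $\rho$ has to be so small. To reach a radius
independent of $n$ we keep the chart fixed. We need the following
estimate, of a type which is well known (cf.\ \cite{Kau}).

\begin{lem}\label{second}
Assume $|\nabla\Rm|\le1$. There is an absolute constant $\Lambda\ge1$
such that, for every $c\in B$ and every unit vector $e\in T_cM$, the
function
\[
f(z)=\ip{\log_c\exp_oz}{e},\qquad z\in T_oM,\quad |z|\le\rho,
\]
satisfies $|\nabla f|\le\Lambda$ and $|D^2f|\le\Lambda$.
\end{lem}

\begin{proof}
By polarization, $|\sec|\le1$ implies $|\Rm|\le C$. We first show that,
for $p\in M$ and $|z|\le\frac12$, the curve $s\mapsto\exp_p(z+sv)$ has
covariant acceleration $E_{p,z}(v)$ at $s=0$ with
\begin{equation}\label{acc}
|E_{p,z}(v)|\le C|v|^2 .
\end{equation}
Let $\Gamma(s,r)=\exp_p(r(z+sv))$, $T=\partial_r\Gamma$,
$J=\partial_s\Gamma$ and $Y=\nabla_sJ$, and denote $\nabla_r$ by a
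prime. The Jacobi equation $J''+\Rm(J,T)T=0$, with $J=0$ and $J'=v$ at
$r=0$, gives $|J|,|J'|\le C|v|$ for $s=0$, $0\le r\le1$.
Differentiating it in $s$ and commuting the derivatives, we find
\begin{align*}
Y''+\Rm(Y,T)T=&-(\nabla_T\Rm)(J,T)J-(\nabla_J\Rm)(J,T)T\\
&-\Rm(J',T)J-\Rm(J,J')T-3\Rm(J,T)J',
\end{align*}
with $Y=Y'=0$ at $r=0$. At $s=0$ the right hand side has norm at most
$C|v|^2$. Gronwall's inequality gives \eqref{acc}, since
$E_{p,z}(v)=Y(0,1)$.

Now write $\sigma(s)=\exp_o(z+sv)=\exp_cy(s)$, where
$|y(0)|\le\frac12$. At $s=0$,
\[
d\exp_c(\dot y)=\dot\sigma=d\exp_o(v),\qquad
d\exp_c(\ddot y)+E_{c,y}(\dot y)=\nabla_s\dot\sigma=E_{o,z}(v).
\]
By Rauch's bounds and \eqref{acc}, $|\dot y|\le C|v|$ and
$|\ddot y|\le C|v|^2$. Since $f(z+sv)=\ip{y(s)}{e}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}\,(ii)]
Take $\rho=\frac14$ and write $\mu_t=\mu_t^o$, $P_t=P_t(o)$ and
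\[
Q_t=\tfrac12\int d(o,x)^2\,d\mu_t(x).
\]
The player moves to the center $x_t$ of $\mu_t$. It lies in $K_t$ by
Lemmas \ref{center} and \ref{basic}\,(i), and $x_0=o$.

Put $c=x_{t-1}$ and $\delta=d(c,x_t)$. Let $e$ be the unit tangent at
$c$ of the segment to $x_t$, or any unit vector if $\delta=0$. Along
this segment, the function $\frac12\int d(\cdot,x)^2d\mu_t$ has second
derivative at least $\frac78$, and its gradient vanishes at $x_t$.
Therefore
\begin{equation}\label{shift}
\int\ip{\log_cx}{e}\,d\mu_t\ge\tfrac78\delta,\qquad\text{while}\qquad
\int\ip{\log_cx}{e}\,d\mu_{t-1}=0 .
\end{equation}
Let $f$ be as in Lemma \ref{second}. On the ball $Z=\{|z|\le\rho\}$,
the function $G(z)=\frac\Lambda2|z|^2-f(z)$ is convex and
$|\nabla G|\le\frac54\Lambda$. Moreover, for every $j$,
\[
\av_\Delta G\big(\nabla_\theta u_j(o,\cdot)\big)
=\Lambda Q_j-\int\ip{\log_cx}{e}\,d\mu_j .
\]
We apply Lemma \ref{monotone} to $u=u_{t-1}(o,\cdot)$ and
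$\tilde u=u_t(o,\cdot)$. In view of \eqref{shift}, we obtain
\[
\tfrac78\,d(x_{t-1},x_t)\ \le\
\tfrac52\,n\Lambda\,(P_t-P_{t-1})+\Lambda\,(Q_t-Q_{t-1}).
\]
The right hand side no longer involves $c$ or $e$, and it telescopes.
We have $P_0=Q_0=0$. By Lemma \ref{basic}, $P_N\le\opt$ and
$Q_N\le\frac12\rho\cdot3\opt=\frac38\opt$. Hence the cost is at most
$4\Lambda n\cdot\opt$.
\end{proof}

\section{From small balls to the whole manifold}

In this section $M$ is $(\rho,A)$-chaseable, with $\rho\le\frac14$ and
$A\ge1$. The strategy which this property provides from a point $p$ is
called the \emph{local strategy from $p$}. As is usual for such
problems, we divide time into phases and bound their number.

\subsection{Compact manifolds}

\begin{prop}\label{cover}
If $M$ has diameter $D$ and is covered by $m$ balls of radius
$\rho/2$, then $\CR(M)\le A+3(m+1)(A+D/\rho)$.
\end{prop}

\begin{proof}
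The player follows the local strategy from $x_0$ as long as
$\opt(x_0;K_1,\dots,K_t)\le\rho$. This costs at most $A\cdot\opt$. If
some request remains, then $\opt>\rho$, and he divides the remaining
time into phases.

Let $z_1,\dots,z_m$ be the centers of the balls. In a phase which
begins at time $s$, call an index $i$ \emph{alive} at time $t$ if
$\opt(z_i;K_s,\dots,K_t)\le\rho$. An index which has died stays dead
during the phase. At time $t$ the player takes the least alive index
$i$ and moves to the answer of the local strategy from $z_i$ to
$K_s,\dots,K_t$. If no index is alive, he moves to any point of $K_t$,
and the phase is complete.

Each index accounts for one jump of length at most $D$ and for further
steps of total length at most $A\rho$. So a phase costs at most
$(m+1)(A\rho+D)$. At time $s-1$ an optimal path is within $\rho/2$ of
some $z_i$. If the phase is complete, this index has died, so the
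optimal path has travelled more than $\rho/2$ during the phase. Hence
the number of phases is at most $1+2\opt/\rho\le3\opt/\rho$.
\end{proof}

A compact manifold satisfies \eqref{standing} once its metric is
multiplied by a large constant. Thus Theorem \ref{local} and
Proposition \ref{cover} prove Theorem \ref{compact}.

\subsection{Hadamard manifolds}

\begin{prop}\label{hadamard}
Let $M$ be a Hadamard manifold with $\sec\le-a^2$, where $0\le a\le1$.
Suppose that $x_0$ and the requests lie in a set of diameter at most
$D\in[1,\infty]$, and that $\ell=\min\{1/a,D\}$ is finite. Then there
is a strategy with cost at most $190\,(A\ell/\rho)\cdot\opt$.
\end{prop}

\begin{proof}
Suppose that a phase begins at time $s$, with the player at
$p=x_{s-1}$. He follows the local strategy from $p$ as long as
$\opt(p;K_s,\dots,K_t)\le\rho$. At the first time $t$ at which this
fails, he completes the phase by the following move. For $q\in K_t$ let
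\[
g(q)=\min\Big\{\sum_{i=s+1}^td(y_{i-1},y_i)\ :\ y_i\in K_i\
(s\le i\le t),\ y_t=q\Big\}.
\]
The distance of a Hadamard manifold is convex on $M\times M$
(see \cite{BH}), so $g$ is convex on $K_t$. The player moves to a point
$p'\in K_t$ which attains
\[
\delta=\min_{q\in K_t}\max\{d(p,q),\,g(q)\}.
\]
The minimum exists because closed bounded sets are compact.

\medskip
\noindent{\bf Claim 1.} \emph{We have $\delta>\rho/3$, and the phase
costs at most $7A\delta$.}
\smallskip

The path which realizes $g(p')$ starts within $d(p,p')+g(p')$ of $p$.
Hence
\[
\rho<\opt(p;K_s,\dots,K_t)\le d(p,p')+2g(p')\le3\delta .
\]
The local strategy costs at most $A\rho$, and the last step at most
$A\rho+\delta$. Their sum is at most $(6A+1)\delta\le7A\delta$.

\medskip
Now let $\Pi(r)=a^{-2}\log\cosh(ar)$ if $a>0$ and $\Pi(r)=r^2/2$ if
$a=0$. This function is convex and increasing, it is $\ell$-Lipschitz
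on $[0,D]$, and $\Pi(r)\ge r^2/3$ for $0\le r\le1$. Since $\Pi(0)=0$,
Claim 1 gives $\Pi(\delta)\ge\rho\delta/9$. Fix an optimal path for the
whole sequence of requests. Let $y$ and $y'$ be its positions at times
$s-1$ and $t$, and let $\lambda$ be its length between these times.
Notice that $d(y,y')\le\lambda$ and $g(y')\le\lambda$.

\medskip
\noindent{\bf Claim 2.}
$\ \Pi(d(p',y'))+\rho\delta/9\ \le\ \Pi(d(p,y))+3\ell\lambda$.
\smallskip

If $\lambda\ge\delta$, then $d(p',y')\le d(p,y)+2\lambda$ and
$\rho\delta/9\le\ell\lambda$, and the claim follows.

Let $\lambda<\delta$. We have $g(p')\le\delta$ and $g(y')<\delta$. By
convexity, $g<\delta$ at the point of parameter $r$ of the segment from
$p'$ to $y'$, for every $r\in(0,1]$. By the definition of $\delta$, all
these points are at distance at least $\delta$ from $p$. Letting
$r\to0$, we see that $d(p,p')=\delta$ and that $p'$ is the point of the
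segment nearest to $p$. So either $y'=p'$, or the triangle $p\,p'y'$
has an angle at least $\frac\pi2$ at $p'$. For $a>0$, comparison with
the plane of curvature $-a^2$ yields
\[
\cosh\big(a\,d(p,y')\big)\ge\cosh(a\delta)\,\cosh\big(a\,d(p',y')\big).
\]
For $a=0$ it yields $d(p,y')^2\ge\delta^2+d(p',y')^2$. In both cases
\[
\Pi(d(p',y'))+\Pi(\delta)\le\Pi(d(p,y'))\le\Pi(d(p,y))+\ell\lambda ,
\]
which proves the claim.

\medskip
The player and the optimal path start at the same point. Summing
Claim 2 over the complete phases, we get
$\sum\delta\le27(\ell/\rho)\opt$. By Claim 1, these phases cost at most
$189(A\ell/\rho)\opt$. An incomplete last phase costs at most
$A\cdot\opt$: this is clear if it is the only phase, and otherwise it
costs at most $A\rho$ while $\opt>\rho$. Since $\ell/\rho\ge1$, the
proposition follows.
\end{proof}

A Hadamard manifold with $\sec\ge-1$ satisfies \eqref{standing}. By
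Theorem \ref{local} we can take $A/\rho=12n^{3/2}$, and $A/\rho=Cn$
when $|\nabla\Rm|\le1$. This proves all the upper bounds of Theorem
\ref{negative}.

\section{Optimality of the results}

The first part of Theorem \ref{lower} is proved by dilation, the device
used in \cite[\S4]{GS} to pass from the sphere to the plane. The only
result we need from \cite{Ch} is that $\CR(E^n)\ge c_0n$ for an
absolute constant $c_0>0$.

\begin{proof}[Proof of Theorem \ref{lower}\,(i)]
Suppose that there is an $A$-competitive strategy from $o\in M$, and
identify $T_oM$ with $E^n$. Choose $r>0$ so small that, in every closed
ball of radius at most $r$ centered within $r$ of $o$, any two points
are joined by a unique segment and this lies in the ball. Call these
balls \emph{admissible}. For a compact convex set $K\subset E^n$ and an
integer $j$, let $K^j$ be the intersection of the admissible balls
which contain $\exp_o(K/j)$. Such balls exist for large $j$; if there
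is none, we put $K^j=\{o\}$. Then $K^j$ is convex.

Given compact convex requests $K_1,K_2,\dots$ in $E^n$, let $x_t^j$ be
the answer of the strategy to $K_1^j,\dots,K_t^j$. We fix a free
ultrafilter on the integers and set $y_t=\lim_j\,j\log_ox_t^j$ along
it. Recall that
\[
j\,d\big(\exp_o(y/j),\exp_o(z/j)\big)\longrightarrow|y-z|
\]
uniformly for $y,z$ in bounded sets. Hence, if $K_t$ lies in the open
Euclidean ball with center $z$ and radius $R$, then for large $j$ the
set $K_t^j$ lies in the ball with center $\exp_o(z/j)$ and radius
$R/j$. It follows that $y_t$ exists and $|y_t-z|\le R$. As this holds
for all such balls, $y_t\in K_t$. Moreover $y_t$ depends only on
$K_1,\dots,K_t$. Finally, $K_t^j\supset\exp_o(K_t/j)$ for large $j$, so
\[
\sum_t|y_t-y_{t-1}|\le A\,\lim_j\,j\opt(o;K_1^j,\dots,K_N^j)
\le A\opt(0;K_1,\dots,K_N).
\]
This gives an $A$-competitive strategy in $E^n$ for compact requests.
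For closed requests, apply it to the sets $K_t\cap\{|z|\le j\}$ and
take a second limit along the ultrafilter. The answers stay bounded,
because for large $j$ the truncation does not change $\opt$.
\end{proof}

For the second part we realize on a surface the classical lower bound
for a finite set of equidistant points (see \cite{MMS}).

\begin{proof}[Proof of Theorem \ref{lower}\,(ii)]
Fix a metric on a pair of pants which is a flat product near the three
boundary circles, all of the same length. A \emph{hub} is a connected
surface made of finitely many copies of this piece; it can be given any
number $k\ge3$ of boundary circles. A \emph{tube} is a flat cylinder
over a circle of that length.

For each $m\ge3$ take hubs $H_0,\dots,H_m$ and join every two of them
by a tube of length $L_m$. The hub $H_0$ has two further circles (only
one if $m=3$), by which it is glued to the hubs $H_0$ of the
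neighboring values of $m$. Let $h_m\ge1$ bound the intrinsic diameters
of the hubs of the $m$-th group, and choose
$L_m>2(h_3+\dots+h_m)$. We obtain a complete connected surface $M$. It
has only finitely many local models, so after rescaling it satisfies
the stated bounds on curvature and injectivity radius.

Fix $m$ and write $L=L_m$. For a nonempty set
$S\subset\{1,\dots,m\}$, let $K_S$ be the union of the hubs $H_i$,
$i\in S$, and of the tubes between them. We claim that $K_S$ contains
every segment with endpoints in $K_S$. A geodesic which leaves $K_S$
enters a flat tube transversally, and so it crosses the whole tube. To
come back it has to cross a whole tube again. The excursion therefore
has length at least $2L$. Its endpoints lie in hubs of $K_S$, so their
distance is at most $L+2h_m<2L$, and the geodesic is not minimizing.

Let $x_0$ lie in the hub $H_0$ of the group $m=3$. We first request
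$K_S$ with $S=\{1,\dots,m\}$. While $|S|>1$, we choose $i\in S$ such
that the player is in $H_i$ or in the adjacent half of a tube, remove
$i$ from $S$, and request the new $K_S$. Each removal forces a step of
length at least $L/2$, so the cost is at least $(m-1)L/2$. The last hub
belongs to all the requests, and its distance from $x_0$ is at most
$h_3+\dots+h_m+L\le2L$. Hence $\CR(M)\ge(m-1)/4$ for every $m$.
\end{proof}

\end{document}
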